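\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,amscd}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{cyr}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{cyr}{"58}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Cl}{\mathfrak C}
\newcommand{\calo}{\mathcal O}
\newcommand{\PP}{\mathbf P}
\newcommand{\limone}{{\varprojlim}^{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\inv}{inv}

\title{Poitou-Tate duality for complexes of tori via id\`ele classes}
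\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
Demarche and Harari established a Poitou-Tate exact sequence for two-term
complexes of tori over a global field of positive characteristic, starting
from Artin-Mazur-Milne duality in fppf cohomology. We give a short proof
that uses only Galois cohomology and class field theory. The sequence is
the long exact sequence relating id\`eles and id\`ele classes, completed
term by term in degrees $\leq 0$.

\paragraph{AMS codes:} 11E72, 11R34, 11R37, 11R58

\section{Introduction}

Questions about the Hasse principle and approximation for a reductive group
over a global field can often be translated, by abelianization
(\cite{Bor}), into questions about a complex of two tori. One then needs an
exact sequence comparing the global and local hypercohomology of this
complex. Over number fields, such sequences were obtained by Demarche
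(\cite{Dem}) under some assumptions on the complex. Over function fields,
the general case is due to Demarche and Harari (\cite{DH}). Our aim is to
give a simpler proof of their main theorem.

Throughout, $K$ is a global field of characteristic $p>0$, with field of
constants $k$ and associated curve $X$. The letter $v$ runs over the places
of $K$. Let $C=[T_1\to T_2]$ be a complex of $K$-tori and let
$\widehat C=[\widehat T_2\to\widehat T_1]$ be its complex of characters,
both placed in degrees $-1$ and $0$. Extend $C$ to a complex of tori
$\mathcal C=[\mathcal T_1\to\mathcal T_2]$ over a dense open subset of $X$.
We write $\PP^i(C)=\prod'_v H^i(K_v,C)$ for the restricted product with
respect to the images of the groups $H^i(\calo_v,\mathcal C)$. For an
abelian group $A$, put $A^*=\Hom(A,\Q/\Z)$ and
$A_\wedge=\varprojlim_n A/n$.

\begin{theo*}[\cite{DH}, Theorem 5.10]
For every such complex $C$, one has an exact sequence
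\begin{equation}\label{PT}
\begin{CD}
0 @>>> H^{-1}(K,C)_\wedge @>>> \PP^{-1}(C)_\wedge @>>> H^2(K,\widehat C)^*\\
@. @. @. @VVV\\
@. H^1(K,\widehat C)^* @<<< \PP^0(C)_\wedge @<<< H^0(K,C)_\wedge\\
@. @VVV\\
@. H^1(K,C) @>>> \bigoplus_v H^1(K_v,C) @>>> H^0(K,\widehat C)^*\\
@. @. @. @VVV\\
0 @<<< H^{-1}(K,\widehat C)^* @<<< \bigoplus_v H^2(K_v,C) @<<< H^2(K,C)
\end{CD}
\end{equation}
\end{theo*}

The proof in \cite{DH} extends Artin-Mazur-Milne duality to complexes of
finite flat group schemes, and deduces duality theorems for $\mathcal C$
over open subsets of $X$. It then passes to the limit over these subsets
and proves three dualities between Tate-Shafarevich groups. Finally it
extracts \eqref{PT} from two other Poitou-Tate sequences. None of these
steps is needed here. We tensor the exact sequence
\[
0\to K_s^\times\to\{\text{id\`eles}\}\to\{\text{id\`ele classes}\}\to 0
\]
with the complex of cocharacters of $C$, take Galois hypercohomology, and
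complete the first six terms. The twelve groups obtained are those of
\eqref{PT}. Since we never take the kernel of a morphism of tori, no finite
group scheme appears, and $p$ is treated like every other prime.

The use of id\`ele classes goes back to Tate's proof of the Poitou-Tate
theorem (see \cite{Mil}, \S I.4). For complexes of tori, the uncompleted
long exact sequence was used over number fields by Borovoi (\cite{Bor},
Chapter 4) and by Kottwitz and Shelstad (\cite{KS}, Appendix C), and
Demarche compares it with his sequence in \cite{Dem}. The closest earlier
work is that of Dillery (\cite{Dil}, Appendix A), who carries results of
\cite{KS} over to function fields. In particular, our
Proposition~\ref{adelic} and Theorem~\ref{duality} are versions of known
statements, and we prove them by the customary methods. What we add is the
observation that, over a function field, all the groups to be completed lie
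in a class on which $A\mapsto A_\wedge$ is exact. This gives the exactness
of \eqref{PT}, and it lets one induction prove the duality for id\`ele
classes in all degrees. The arithmetic results that we use are the classical
facts listed at the beginning of section~\ref{ideles}. No result of the
papers just mentioned is assumed.

Section~\ref{completion} contains the lemma on completions. In
section~\ref{ideles} we check that it applies, and we compute the
cohomology of the id\`eles. Section~\ref{dual} computes the cohomology of
the id\`ele classes. The Theorem is proved in section~\ref{final}, where the
duality of Tate-Shafarevich groups is recovered as a corollary.

\section{Completion of exact sequences}\label{completion}

We write ${}_nA$ for the $n$-torsion subgroup of $A$. Inverse systems are
indexed by the positive integers ordered by divisibility, or equivalently
by the cofinal sequence of factorials. Note that $A_\wedge=A$ if $A$ has
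finite exponent. The same is true if $A=B^*$ with $B$ torsion, because
$B^*/n=({}_nB)^*$.

\begin{defi}
An abelian group $A$ is \emph{admissible} if it has a subgroup $P$ such that
$P$ admits a profinite group topology and the torsion subgroup of $A/P$ has
finite exponent.
\end{defi}

Groups of finite exponent are admissible. So are the groups of the class
$\mathcal E$ of \cite{DH}, for which $A/P$ is finitely generated. The
topology is not part of the structure, and the maps in the next lemma are
arbitrary homomorphisms.

\begin{lem}\label{exact}
If $0\to A_1\to\dots\to A_m\to0$ is an exact sequence of admissible groups,
then $0\to (A_1)_\wedge\to\dots\to (A_m)_\wedge\to0$ is exact.
\end{lem}

\begin{proof}
We use the classical functor $E(A)=\Ext^1_\Z(\Q/\Z,A)$ (cf.\ \cite{Har}).
Since $\Q/\Z$ is the union of the groups $\frac1n\Z/\Z$, we have
$\Hom(\Q/\Z,A)=\varprojlim{}_nA$, and there is a natural exact sequence
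(\cite{Wei}, 3.5.10)
\[
0\to\limone{}_nA\to E(A)\to A_\wedge\to0 .
\]
Here the transition map ${}_{nr}A\to{}_nA$ is multiplication by $r$.

Let $A$ be admissible, with $P$ as in the definition. We have
$\varprojlim{}_nP=0$ because $\bigcap_n nP=0$, and $\limone{}_nP=0$ because
the groups ${}_nP$ are compact and the transition maps are continuous. The
system $({}_nA/{}_nP)_n$ embeds in $({}_n(A/P))_n$, so its transition maps
vanish as soon as $r$ kills the torsion of $A/P$. Hence its $\varprojlim$
and $\limone$ vanish too. It follows that $\Hom(\Q/\Z,A)=0$ and
$E(A)=A_\wedge$.

Now cut the given sequence into short exact sequences
$0\to Z_j\to A_j\to Z_{j+1}\to0$. Each $Z_{j+1}$ is contained in an
admissible group, so $\Hom(\Q/\Z,Z_{j+1})=0$. As $\Ext^2_\Z=0$, these
sequences stay exact after applying $E$.
\end{proof}

\section{Cohomology of id\`eles and id\`ele classes}\label{ideles}

Let $K_s$ be a separable closure of $K$ and put $\Gamma=\Gal(K_s/K)$. For a
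finite subextension $L/K$, let $J_L$ be the id\`ele group,
$U_L=\prod_w\calo_w^\times$ its subgroup of units, and
$\Cl_L=J_L/L^\times$ the id\`ele class group. The direct limit over $L$ gives
an exact sequence of discrete $\Gamma$-modules
\begin{equation}\label{basic}
0\to K_s^\times\to J\to\Cl\to0 .
\end{equation}
If $A$ is one of these three modules, $A_L$ stands for $L^\times$, $J_L$ or
$\Cl_L$ respectively. We use the following facts. See \cite{NSW},
\S VIII.1 for (F1)--(F3), loc.\ cit.\ Theorem 8.3.17 or Remark~\ref{scd}
below for (F4), and \cite{SeL}, \S IX.5 with \cite{NSW}, \S VII.1 for (F6).

\begin{itemize}
\item[(F1)] For each of the three modules, $H^0(L,A)=A_L$ and $H^1(L,A)=0$.

\item[(F2)] There are isomorphisms $\inv_L:H^2(L,\Cl)\to\Q/\Z$ with
$\inv_K\circ\,\mathrm{cores}=\inv_L$. The map $H^2(K,J)\to\Q/\Z$ induced by
$\inv_K$ is the sum of the local invariants $\inv_v$.

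\item[(F3)] The reciprocity map
$\Cl_L\to H^2(L,\Z)^*=\Gal(K_s/L)^{\rm ab}$, given by
$a\mapsto\inv_L(a\cup\cdot)$, is injective with cokernel $\widehat\Z/\Z$.
As this cokernel is uniquely divisible, we get
$(\Cl_L)_\wedge\cong H^2(L,\Z)^*$.

\item[(F4)] For $i\geq3$, we have $H^i(K,M)=0$ for every discrete
$\Gamma$-module $M$.

\item[(F5)] The group of divisor classes of degree zero of $L$ is finite.
Hence the group $\Cl_L^0$ of id\`ele classes of degree zero is profinite.

\item[(F6)] Let $L_w/K_v$ be a finite unramified extension with group $G_w$.
Then $H^i(G_w,M\otimes\calo_w^\times)=0$ for all $i\geq1$ and every
torsion-free $G_w$-module $M$.
\end{itemize}

A \emph{lattice} is a discrete $\Gamma$-module that is free of finite rank
over $\Z$. A \emph{short complex} is a complex of lattices
$Y=[Y_1\to Y_2]$ in degrees $-1$ and $0$. We regard a lattice as a short
complex concentrated in degree $0$. There is an exact sequence
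\begin{equation}\label{devissage}
0\to Y_2\to Y\to Y_1[1]\to0 .
\end{equation}
A finite Galois extension $L/K$ \emph{splits} $Y$ if $\Gamma$ acts on $Y$
through $G=\Gal(L/K)$. For a bounded complex $Z$ of $G$-modules,
restriction-corestriction shows that
\begin{equation}\label{rescores}
\ker\,[H^i(G,Z)\to H^i(Z)]\ \text{ is killed by }\#G,
\end{equation}
where $H^i(Z)$ is the cohomology of the underlying complex of abelian groups.

\begin{lem}\label{inflation}
Let $A$ be a discrete $\Gamma$-module. Assume that $L$ splits the short
complex $Y$ and that $H^1(L,A)=0$. Then the inflation map
\[
H^i(G,Y\otimes H^0(L,A))\to H^i(K,Y\otimes A)
\]
is bijective for $i\leq0$. If $Y$ is a lattice, it is also bijective for
$i=1$, so that $H^1(K,Y\otimes A)$ has finite exponent.
\end{lem}

\begin{proof}
For a lattice, this is the inflation-restriction sequence. The general case
follows from \eqref{devissage} and the five lemma.
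\end{proof}

The lemma holds over any base field, with the same proof. We shall also use
it over $K_v$.

\begin{prop}\label{admissible}
Let $Y$ be a short complex and let $A$ be $K_s^\times$, $J$ or $\Cl$. Then
$H^i(K,Y\otimes A)$ is admissible for $i\leq0$.
\end{prop}

\begin{proof}
Choose $L$ splitting $Y$. By (F1) and Lemma~\ref{inflation}, the group in
question is $H^i(G,Y\otimes A_L)$. There is an exact sequence of $G$-modules
\begin{equation}\label{UF}
0\to U\to A_L\to F\to0
\end{equation}
in which $U$ is profinite, with continuous action, and $F$ is free as an
abelian group:
\[
\begin{array}{c|c|c}
A_L&U&F\\ \hline
L^\times&\text{nonzero constants}&\text{principal divisors}\\
J_L&U_L&\text{divisors}\\
\Cl_L&\Cl_L^0&\Z
\end{array}
\]
It gives an exact sequence
\[
H^{i-1}(G,Y\otimes F)\xrightarrow{\ \delta\ }H^i(G,Y\otimes U)\to
H^i(G,Y\otimes A_L)\to H^i(G,Y\otimes F).
\]
The second group is profinite, since it is computed by a cochain complex
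whose terms are finite powers of $U$ and whose differentials are continuous.
The torsion of the last group has finite exponent by \eqref{rescores},
because $H^i(Y\otimes F)=H^i(Y)\otimes F$ is a direct sum of copies of one
finitely generated group. So it suffices to show that $\delta$ has finite
image: we can then take for $P$ the cokernel of $\delta$.

This is clear for $A_L=L^\times$, where $U$ is finite. In all cases
\eqref{UF} splits over $\Z$, so the image of $\delta$ is killed by $\#G$, by
\eqref{rescores}. It remains to see that this image is finitely generated.
For $A_L=\Cl_L$ the source of $\delta$ is finitely generated. For $A_L=J_L$,
write $F=F'\oplus F''$, where $F'$ is spanned by the finitely many places of
$L$ ramified over $K$, and $F''$ by the other places. Choose a uniformizer
$\pi_v$ of each $K_v$. Sending an unramified place $w\mid v$ to the id\`ele
equal to $\pi_v$ at $w$ and to $1$ elsewhere defines a $G$-equivariant
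section of \eqref{UF} over $F''$. Thus $\delta$ factors through the finitely
generated group $H^{i-1}(G,Y\otimes F')$.
\end{proof}

For each $v$, embed $K_s$ in a separable closure $K_{v,s}$ of $K_v$. This
singles out a place $w\mid v$ of every $L$, and $K_{v,s}$ is the union of
the fields $L_w$. We obtain a projection $J\to K_{v,s}^\times$, equivariant
under the decomposition group. If $Y$ is the complex of cocharacters of $C$,
then $Y\otimes K_s^\times=C(K_s)$ and $Y\otimes K_{v,s}^\times=C(K_{v,s})$.

\begin{prop}\label{adelic}
Let $Y$ be the complex of cocharacters of $C$. The projections identify
$H^i(K,Y\otimes J)$ with $\PP^i(C)$ if $i\leq0$, and with
$\bigoplus_vH^i(K_v,C)$ if $i\geq1$.
\end{prop}

\begin{proof}
Let $L$ split $Y$ and put $G_w=\Gal(L_w/K_v)$. The functor
$H^i(G,Y\otimes\cdot)$ commutes with products and with filtered direct
limits. Hence Shapiro's lemma gives
\[
H^i(G,Y\otimes J_L)=\varinjlim_S\Big(\prod_{v\in S}H^i(G_w,Y\otimes L_w^\times)
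\times\prod_{v\notin S}H^i(G_w,Y\otimes\calo_w^\times)\Big),
\]
where $S$ runs over the finite sets of places containing those ramified in
$L$. If $i\geq1$, the factors with $v\notin S$ vanish by (F6) and
\eqref{devissage}. The right-hand side is then
$\bigoplus_vH^i(G_w,Y\otimes L_w^\times)$, and we pass to the limit over $L$.

Let $i\leq0$. By Lemma~\ref{inflation}, the left-hand side is
$H^i(K,Y\otimes J)$, and $H^i(G_w,Y\otimes L_w^\times)=H^i(K_v,C)$. For $v$
unramified in $L$, we have $L_w^\times=\calo_w^\times\times\pi_v^\Z$ as
$G_w$-modules, so $H^i(G_w,Y\otimes\calo_w^\times)$ is a subgroup of
$H^i(K_v,C)$. For almost all $v$ we have
$(Y_j\otimes\calo_w^\times)^{G_w}=\mathcal T_j(\calo_v)$. By (F6), this
subgroup is then the kernel (for $i=-1$) or the cokernel (for $i=0$) of
$\mathcal T_1(\calo_v)\to\mathcal T_2(\calo_v)$. The group
$H^i(\calo_v,\mathcal C)$ has the same description, since
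$H^1(\calo_v,\mathcal T_1)=0$ by Lang's theorem and Hensel's lemma. So the
right-hand side is $\PP^i(C)$.
\end{proof}

\begin{rema}\label{scd}
Fact (F4) does not depend on any duality theorem. We recall the well-known
argument, which goes back to Tate. By Tsen's theorem, $\Gamma$ has
cohomological dimension at most $2$. So by \cite{SeG}, \S I.3, it suffices to
show that $H^3(L,\Z)=H^2(L,\Q/\Z)$ vanishes for every $L$. Its $p$-part is
zero, as for any field of characteristic $p$. For $\ell\neq p$, the
Hochschild-Serre spectral sequence and Kummer theory identify its $\ell$-part
with the cokernel of $\varphi-1$ on
$(L\bar k)^\times\otimes\Q_\ell/\Z_\ell(-1)$, where $\varphi$ is the
Frobenius of the field of constants $\mathbf F_q$ of $L$. This module is a
quotient of $(L\bar k)^\times\otimes\Q_\ell(-1)$. The latter is a union of
finite-dimensional stable subspaces on which $q\varphi$ has finite order, so
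$\varphi-1$ is surjective.
\end{rema}

\section{A duality theorem for id\`ele classes}\label{dual}

Let $Y$ be a short complex. Its dual $Y^\vee=\Hom^\bullet(Y,\Z)$ lies in
degrees $0$ and $1$. Put
\[
h^i(Y)=\begin{cases}H^i(K,Y\otimes\Cl)_\wedge&\text{if }i\leq0,\\
H^i(K,Y\otimes\Cl)&\text{if }i\geq1,\end{cases}
\qquad d^i(Y)=H^{2-i}(K,Y^\vee)^* .
\]
The cup-product for the evaluation map $(Y\otimes\Cl)\otimes Y^\vee\to\Cl$,
followed by $\inv_K$, defines a map $H^i(K,Y\otimes\Cl)\to d^i(Y)$. For
$i\leq0$ the group $H^{2-i}(K,Y^\vee)$ is torsion, so
$d^i(Y)_\wedge=d^i(Y)$. We therefore get maps
$\alpha^i_Y:h^i(Y)\to d^i(Y)$ for all $i$. The following result is a form of
Tate-Nakayama duality. The reduction to induced modules in its proof is the
usual one for class formations (cf.\ \cite{Mil}, \S I.1).

\begin{theo}\label{duality}
The map $\alpha^i_Y$ is bijective for every short complex $Y$ and every
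integer $i$.
\end{theo}

\begin{proof}
Consider an exact sequence $0\to M\to Y\to Y'\to0$ of short complexes in
which $M$ is a lattice. It splits over $\Z$ in each degree, so it stays exact
after tensoring with $\Cl$ or dualizing. We claim that it gives a diagram
with exact rows, commutative up to sign:
\begin{equation}\label{ladder}
\begin{CD}
\cdots\ h^i(M)@>>>h^i(Y)@>>>h^i(Y')@>>>h^{i+1}(M)@>>>h^{i+1}(Y)\ \cdots\\
@VVV @VVV @VVV @VVV @VVV\\
\cdots\ d^i(M)@>>>d^i(Y)@>>>d^i(Y')@>>>d^{i+1}(M)@>>>d^{i+1}(Y)\ \cdots
\end{CD}
\end{equation}
Before completion, this is the compatibility of cup-products with connecting
maps. The groups $h^1(M)$ and $d^1(M)$ have finite exponent, by
Lemma~\ref{inflation} for $A=\Cl$ and $A=\Z$. They are thus equal to their
completions, and functoriality gives the completed diagram and its
commutativity. To see that the top row is exact, let $I$ be the image of
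$H^0(K,Y'\otimes\Cl)$ in $h^1(M)$. The uncompleted row starts with an exact
sequence
\[
0\to H^{-1}(K,Y\otimes\Cl)\to\dots\to H^0(K,Y'\otimes\Cl)\to I\to0 .
\]
Since $I$ has finite exponent, Proposition~\ref{admissible} shows that all
its terms are admissible. The claim follows from Lemma~\ref{exact}.

\smallskip
a) \emph{The case $Y=\Z[G]$, with $G=\Gal(L/K)$.} Let $\Ind$ denote induction
from $\Gal(K_s/L)$ to $\Gamma$. Then $Y\otimes\Cl=\Ind\Cl$ and
$Y^\vee=\Ind\Z$. Evaluation is the componentwise product
$\Ind\Cl\otimes\Ind\Z\to\Ind\Cl$, followed by the trace $\Ind\Cl\to\Cl$,
which induces the corestriction. By Shapiro's lemma and (F2), our pairing is
therefore
\[
H^i(L,\Cl)\times H^{2-i}(L,\Z)\to\Q/\Z,\qquad(a,b)\mapsto\inv_L(a\cup b).
\]
So $\alpha^2_Y$ is bijective by (F2), and $\alpha^0_Y$ is bijective by (F3).
For $i=1$ both groups vanish, by (F1) and $H^1(L,\Z)=0$. For all other $i$
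both vanish by (F4).

\smallskip
b) \emph{The case of lattices.} We argue by descending induction on $i$, for
all lattices at once. For $i\geq3$ both sides vanish by (F4). Assume that
$\alpha^{i+1}$ is bijective for all lattices, and let $N$ be a lattice split
by $L$. Choose an exact sequence of lattices $0\to M\to\Z[G]^r\to N\to0$ and
consider the corresponding diagram \eqref{ladder}. By a) and the surjectivity
of $\alpha^{i+1}_M$, the map $\alpha^i_N$ is surjective. This holds for every
lattice, so $\alpha^i_M$ is surjective too. The five lemma now shows that
$\alpha^i_N$ is bijective.

\smallskip
c) \emph{The general case.} Up to sign, $\alpha^i_{Y_1[1]}$ is
$\alpha^{i+1}_{Y_1}$. For $i=0$ this uses the equality
$h^1(Y_1)_\wedge=h^1(Y_1)$. The theorem follows from b) and the five lemma,
applied to the diagram \eqref{ladder} attached to \eqref{devissage}.
\end{proof}

\begin{rema}\label{local}
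The same proof gives local duality, that is, Theorem~\ref{duality} with
$(K_v,K_{v,s}^\times)$ in place of $(K,\Cl)$. Indeed the properties of $\Cl$
stated in (F1)--(F3) hold for $K_{v,s}^\times$, and (F4) holds for $K_v$
(\cite{NSW}, \S\S VII.1--2). In Proposition~\ref{admissible} one argues as
for $\Cl_L$, with the sequence $0\to\calo_w^\times\to L_w^\times\to\Z\to0$.
We only need local duality for Corollary~\ref{sha}.
\end{rema}

\section{The Poitou-Tate exact sequence}\label{final}

From now on, $Y$ is the complex of cocharacters of $C$. We have
$\widehat C=Y^\vee[1]$, hence $d^i(Y)=H^{1-i}(K,\widehat C)^*$. A different
sign convention for $\widehat C$ would only change some arrows by a sign. Fix
$L$ splitting $Y$, with Galois group $G$. Let $\Sha^i(C)$ be the kernel of
$H^i(K,C)\to\prod_vH^i(K_v,C)$, and define $\Sha^i(\widehat C)$ likewise.

\begin{theo}[Poitou-Tate]\label{main}
There is an exact sequence \eqref{PT}, functorial in $C$. In each row, the
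map from the global group to the adelic one is induced by localization, and
the map to $H^{1-i}(K,\widehat C)^*$ is induced by the pairing
\begin{equation}\label{pairing}
((a_v)_v,\,b)\mapsto\sum_v\inv_v(a_v\cup b_v).
\end{equation}
\end{theo}

\begin{proof}
Tensor \eqref{basic} with $Y$ and take hypercohomology. This gives an exact
sequence
\begin{equation}\label{long}
\dots\to H^i(K,C)\to H^i(K,Y\otimes J)\to H^i(K,Y\otimes\Cl)
\xrightarrow{\partial^i}H^{i+1}(K,C)\to\cdots
\end{equation}
Its terms vanish for $i\leq-2$, and also for $i\geq3$ by (F4) and
\eqref{devissage}. By Proposition~\ref{adelic}, the image of $\partial^i$ is
$\Sha^{i+1}(C)$.

By Lemma~\ref{inflation}, the map $\partial^0$ factors through
$H^1(G,Y\otimes L^\times)$. This group is killed by $\#G$ by
\eqref{rescores}, since $Y$ is zero in degree $1$. So $\Sha^1(C)$ has finite
exponent. Together with Proposition~\ref{admissible}, this shows that
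\[
0\to H^{-1}(K,C)\to\dots\to H^0(K,Y\otimes\Cl)\to\Sha^1(C)\to0
\]
is an exact sequence of admissible groups. By Lemma~\ref{exact} it stays
exact after completion, and its last term does not change. Hence \eqref{long}
stays exact when its six terms of degrees $-1$ and $0$ are completed.
Proposition~\ref{adelic} and Theorem~\ref{duality} identify the resulting
sequence with \eqref{PT}.

Finally, the maps $J\to\Cl$ and $J\to K_{v,s}^\times$ are compatible with
cup-products. So formula \eqref{pairing} follows from the last assertion of
(F2).
\end{proof}

This proves the Theorem of the introduction. In \cite{DH}, the vertical arrows
of \eqref{PT} are built from dualities between Tate-Shafarevich groups
(loc.\ cit., Theorems 5.2 and 5.4), which have to be proved first. Here such
dualities come out as a consequence.

\begin{cor}\label{sha}
Let $i\in\{-1,0,1\}$. The vertical arrow of \eqref{PT} leaving
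$H^{1-i}(K,\widehat C)^*$ factors through an isomorphism of finite groups
$\Sha^{1-i}(\widehat C)^*\cong\Sha^{i+1}(C)$.
\end{cor}

\begin{proof}
Put $B=H^{1-i}(K,\widehat C)$, and let $I\subset B^*$ be the image of the
adelic term of \eqref{PT}. By \eqref{pairing} and Remark~\ref{local}, the
annihilator of $I$ in $B$ is $\Sha^{1-i}(\widehat C)$. We have to show that
$B^*/I\cong\Sha^{i+1}(C)$, that this group is finite, and that $I$ is the
whole annihilator of $\Sha^{1-i}(\widehat C)$.

\smallskip
a) Let $i=1$. Then $B^*/I\cong\Sha^2(C)$ by Theorem~\ref{main}. The group $B$
is finitely generated, since $H^0(K,\widehat T_1)$ and $H^1(K,\widehat T_2)$
are. An element of $\ker\,[B\to H^0(K_v,\widehat C)]$ vanishes over $K_s$, so
it is torsion. These kernels are therefore finite. Thus $\Sha^0(\widehat C)$
is finite, and it is the kernel of
$B\to\bigoplus_{v\in S}H^0(K_v,\widehat C)$ for some finite set $S$.
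Dualizing and using local duality, we see that its annihilator is contained
in $I$.

\smallskip
b) Let $i\leq0$. Put $Q=H^i(G,Y\otimes\Cl_L)$, so that $Q_\wedge=B^*$, and
consider the profinite group $W=H^i(G,Y\otimes U_L)$. The map $U_L\to\Cl_L$
has finite kernel and, by (F5), finitely generated cokernel. Hence the
cokernel of $W\to Q$ is finitely generated, and so is its quotient
$\Sha^{i+1}(C)$. The latter is torsion, because the surjection of
$\Q[G]$-modules $J_L\otimes\Q\to\Cl_L\otimes\Q$ splits. So $\Sha^{i+1}(C)$ is
finite, say of order $m$. Lemma~\ref{exact}, applied to \eqref{long} cut off
at $\Sha^{i+1}(C)$, gives $B^*/I\cong\Sha^{i+1}(C)$.

By Pontryagin duality, it remains to see that $I$ is closed in the profinite
group $B^*$. Any $b\in B$ is inflated from $G'=\Gal(L'/K)$ for some finite
Galois extension $L'$ of $K$ containing $L$. The character of $W$ defined by
$b$ then factors through a continuous map of profinite groups
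$W\to H^2(G',U_{L'})$. The target is finite: by (F6) it is a finite product of
groups $H^2(G'_w,\calo_w^\times)$, and these embed in the finite groups
$H^2(G'_w,(L'_w)^\times)$ because $H^1(G'_w,\Z)=0$. Thus $W\to B^*$ is
continuous, and its image generates with $mB^*$ a compact subgroup
$I_0\subset I$. The image of $Q$ in the Hausdorff group $B^*/I_0$ is both
finite and dense. So $I_0$ is open, and $I$ is closed.
\end{proof}

\begin{rema}
We have not reproved the duality theorems of \cite{DH} over open subsets of
$X$, which have their own interest, nor the other variants of the sequence
given there. We also make no claim about the analogue over number fields
(\cite{DH}, end of section 5). At a complex place the id\`ele group contains
a copy of $\Q/\Z$, so Proposition~\ref{admissible} fails as stated.
\end{rema}

\end{document}
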